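\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ru}{Ru}
\DeclareMathOperator{\ru}{ru}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Two-Sided Bounds For The Ruelle Invariant Of Convex Domains}
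\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ruelle invariant $\Ru(X)$, the systole $c(X)$ and the volume of a smooth convex domain $X\subset\R^{2n}$, $n\ge2$, satisfy
\[
\frac{\kappa}{n^2\log^2 n}\cdot\vol(X)\le \Ru(X)\cdot c(X)\le 2n(2n-1)\cdot\vol(X)
\]
with a universal constant $\kappa>0$. The lower bound confirms an expectation of Chaidez and Edtmair, and the upper bound replaces their constant, which exceeds $\exp(8n^4)$. For circle-invariant domains we determine the optimal upper constant, which is $2n-1$. Without symmetry, we show that it is at least of order $n^{3/2}/\log n$ for infinitely many $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Ruelle invariant \cite{r} of a volume preserving flow records the average speed at which the linearized flow twists. Hutchings \cite{h} related it to the asymptotics of ECH capacities. Chaidez and Edtmair then discovered that, on convex domains, it is constrained by the volume and the systole. They used this to separate convexity from dynamical convexity, first in $\C^2$ \cite{ce1} and later in $\C^n$ \cite{ce2}.

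Their estimate is two-sided in dimension four. In higher dimensions only the upper bound was established, with a constant that grows faster than exponentially. Here we prove both bounds in all dimensions, with polynomial constants.

\subsection{Ruelle Invariant Of A Star-Shaped Domain}
Throughout, $n\ge2$, $J$ is multiplication by $i$ on $\C^n$, and $\omega(v,w)=\langle Jv,w\rangle$. Domains are compact, have smooth boundary and contain $0$ in their interior.

Let $X$ be a star-shaped domain with boundary $Y$ and gauge function $g$, so that $X=\{g\le1\}$. The flow $\Phi$ of the Hamiltonian $H=g^2$, given by $\dot z=J\nabla H(z)$, restricts to the Reeb flow on $Y$. The \emph{systole} $c(X)$ is the least period of a closed Reeb orbit.

Let $r:\widetilde{\Sp}(2n)\to\R$ be the lift of the map $\Sp(2n)\to U(1)=\R/\mathbb Z$ that takes the complex determinant of the unitary part of the polar decomposition. By \cite[Thm.~1.2]{ce2}, the \emph{Ruelle density} and the \emph{Ruelle invariant} are
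\[
\ru(z)=\lim_{T\to\infty}\frac{r(\widetilde{T\Phi}_T(z))}{T}\qquad\text{and}\qquad \Ru(X)=\int_X\ru ,
\]
where the limit exists almost everywhere. We study the ratio
\[
\cR(X):=\frac{\Ru(X)\cdot c(X)}{\vol(X)}.
\]
We use Lebesgue measure for both $\Ru$ and $\vol$. Using $\omega^n$ for both gives the same ratio. The ratio is invariant under dilations, and under symplectomorphisms by \cite[Lemma~1.6]{ce2}.

\subsection{Symplectic Convexity}
The following theorem collects the earlier general bounds.

\begin{thm}[Chaidez--Edtmair]\label{thm:old}
Let $X\subset\C^n$ be a convex domain.
\begin{itemize}
\item[(a)] \cite{ce1} If $n=2$, then $\cR(X)$ lies between two positive constants independent of $X$.
\item[(b)] \cite[Thm.~1.12 and Rmk.~1.14]{ce2} For every $n$, one has $\cR(X)\le 2^{2n+5}\,n^{2n+3}\exp(8n^4)$.
\end{itemize}
\end{thm}

Dardennes, Gutt and Zhang \cite{dgz} proved $\frac12\le\cR(X)\le3$ for convex toric domains in $\C^2$. In \cite[Rmk.~1.13]{ce2}, a lower bound in higher dimensions is expected but left open. To our knowledge, no such bound has appeared since, and the constant in (b) has not been improved. Our main result does both.

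\begin{thm}\label{thm:main}
There is a universal constant $\kappa>0$ such that every convex domain $X\subset\C^n$ satisfies
\[
\max\Big\{\frac{\kappa}{n^2\log^2n},\ \frac{1}{10^4\,n^3}\Big\}\ \le\ \cR(X)\ \le\ 2n(2n-1).
\]
\end{thm}

The upper bound passes through a curvature estimate, whose existence is the other question raised in \cite[Rmk.~1.13]{ce2}. It extends the four-dimensional bound \cite[Lemma~3.11]{ce1}. Write $\nu$ for the outward unit normal of $Y$, $dA$ for the area measure, $\II\ge0$ for the second fundamental form and $\cH=\tr\II$.

\begin{thm}\label{thm:curvature}
Every convex domain $X\subset\C^n$ satisfies
\[
\frac1{2\pi n}\int_Y\II(J\nu,J\nu)\,dA\ \le\ \Ru(X)\ \le\ \frac1{2\pi n}\int_Y\cH\,dA .
\]
\end{thm}

\emph{Proof Sketch.} We compute $\ru$ as the turning speed of a Lagrangian subspace that is carried by the flow and contains the Reeb vector. Such a subspace stays tangent to $Y$, which gives Theorem~\ref{thm:curvature}. Minkowski's inequality bounds the total mean curvature in terms of area and volume. We then minimize the area over linear symplectic images of $X$, and bound $c(X)$ by testing Clarke's dual action principle on a random quadrilateral. This proves the upper bound in Theorem~\ref{thm:main}.

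For the lower bound, we show that an arc of a trajectory along which the Lagrangian turns by a small angle $\theta$ encloses symplectic area at most $\theta$ times its squared displacement. On the other hand, convexity forces the arc to enclose area whenever one of its coordinates oscillates. Cauchy's projection formula shows that enough oscillation occurs on average.

\begin{remark}
The bound $\kappa/(n^2\log^2n)$ uses theorems of Eldan--Lehec \cite{el}, Bizeul--Klartag \cite{bk} and Klartag \cite{k} on isotropic convex bodies. They enter only in Lemma~\ref{lem:tail}. The bound $10^{-4}n^{-3}$ does not depend on them.
\end{remark}

\subsection{Optimal Constants}
Symmetry improves the upper bound, and in one case the method is sharp.

\begin{thm}\label{thm:symmetric}
Let $X\subset\C^n$ be a convex domain.
\begin{itemize}
\item[(a)] If $X=-X$, then $\cR(X)\le\frac4\pi\sqrt{2n}\,(2n-1)$.
\item[(b)] If $e^{it}X=X$ for all $t$, then $\cR(X)\le 2n-1$. This constant is optimal for every $n$.
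\end{itemize}
\end{thm}

Part (b) extends the constant $3$ of \cite{dgz} to all dimensions and to a larger class of domains. One might guess that a linear bound holds for all convex domains. It does not.

\begin{thm}\label{thm:superlinear}
There is a universal constant $\kappa'>0$ with the following property. If $2n+1\ge19$ is a prime congruent to $3$ modulo $4$, then some convex domain $X\subset\C^n$ satisfies
\[
\cR(X)\ge\kappa'\cdot\frac{n^{3/2}}{\log n}.
\]
\end{thm}

\begin{remark}
The optimal upper constant thus has growth exponent between $3/2$ and $2$. The optimal lower constant is at most $1/n$ (Example~\ref{ex:polydisk}), so its decay exponent is between $1$ and $2$. We do not determine either exponent.
\end{remark}

\subsection{Dynamical Convexity}
A small constant makes the obstruction to convexity easy to apply. For an integer $k\ge2$ and $0<\epsilon<n^{-k}$, consider the smoothed $\ell^{2/k}$-ball
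\[
X_{k,\epsilon}:=\Big\{z\in\C^n:\ \sum_j(\pi|z_j|^2+\epsilon)^{1/k}\le1\Big\}.
\]

\begin{cor}\label{cor:lp}
If $2^k\ge8n\sqrt k$ and $\epsilon$ is small enough, then $X_{k,\epsilon}$ is dynamically convex and is not symplectomorphic to a convex domain.
\end{cor}

So $k$ of order $\log n$ suffices, where the same computation with Theorem~\ref{thm:old}(b) needs $k$ of order $n^4$. A different criterion for toric domains in $\C^2$ is given in \cite{dgrz}.

\subsection*{Outline}
In {\bf\S\ref{sec:angle}}, we express the Ruelle density through Lagrangian angles. In {\bf\S\ref{sec:upper}}, we prove Theorem~\ref{thm:curvature} and all the upper bounds. In {\bf\S\ref{sec:lower}}, we prove the lower bounds. In {\bf\S\ref{sec:examples}}, we treat the toric examples and construct the domains of Theorem~\ref{thm:superlinear}.

\section{Lagrangian Angles}\label{sec:angle}

This section describes the Ruelle density by the motion of a single Lagrangian subspace. The linear algebra in Lemmas~\ref{lem:angle} and~\ref{lem:chart} is classical in the theory of the Maslov index (cf.\ \cite{arn,bg}), and we include proofs to fix the constants.

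Let $X$ be convex. Then $\nabla^2H\ge0$, and for $z\in Y$ and $w\in\C^n$ we have
\begin{equation}\label{eq:support}
\langle\nabla H(z),z\rangle=2\qquad\text{and}\qquad\langle\nabla H(z),w\rangle\le2g(w).
\end{equation}
The Reeb flow preserves the normalized contact volume, which is the cone measure
\begin{equation}\label{eq:cone}
d\mu=\frac{\langle z,\nu\rangle}{2n\vol(X)}\,dA=\frac{dA}{n\vol(X)\,|\nabla H|}.
\end{equation}
Since $\ru$ is constant on rays, we have $\Ru(X)=\vol(X)\int_Y\ru\,d\mu$.

\subsection{Angle Function}
Fix a trajectory $z(t)=\Phi_t(z)$ on $Y$. Choose a Lagrangian subspace $L_0$ containing $\dot z(0)$, and let $L_t=T\Phi_t(L_0)$. The linearized flow preserves the Reeb vector, and $TY$ is the symplectic complement of that vector. Hence
\begin{equation}\label{eq:tangent}
\dot z(t)\in L_t\subset T_{z(t)}Y.
\end{equation}
Let $Z_0$ be a unitary matrix whose columns form a real basis of $L_0$. Let $Z_t$ be the complex matrix obtained by applying $T\Phi_t$ to each column. It is invertible because $L_t$ is Lagrangian.

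\begin{definition}
The \emph{angle function} $\theta(t)$ is the continuous argument of $\det Z_t/\det Z_0$ with $\theta(0)=0$. It depends on $z$ and $L_0$.
\end{definition}

\begin{lemma}[Angle]\label{lem:angle}
We have $\dot\theta(t)=\tr\big(\nabla^2H(z(t))|_{L_t}\big)\ge0$. For almost every $z$ and every choice of $L_0$,
\[
\ru(z)=\lim_{T\to\infty}\frac{\theta(T)}{2\pi T}.
\]
\end{lemma}

\begin{proof}
We have $\dot\theta=\operatorname{Im}\tr(Z_t^{-1}\dot Z_t)$, and this is unchanged if $Z_t$ is multiplied on the right by a constant invertible real matrix. At a given time we may therefore assume that the columns $e_j$ of $Z_t$ are orthonormal. The columns of $\dot Z_t$ are $J\nabla^2H\,e_j$, so $\dot\theta=\sum_j\langle\nabla^2H\,e_j,e_j\rangle$.

Next, write the polar decomposition as $T\Phi_t=U_te^{S_t}$, where $S_t$ is symmetric and anticommutes with $J$. Then $e^S=\cosh S\cdot(1+\tanh S)$. Here $\cosh S$ is complex linear and positive Hermitian, while $\tanh S$ is antilinear of norm less than $1$. Let $W_t$ be obtained by applying $\tanh S_t$ to the columns of $Z_0$. For $\xi\in\C^n$ we have $W_t\xi=\tanh S_t(Z_0\bar\xi)$, so $\|W_t\|<1$. Moreover,
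\[
\det Z_t=\det U_t\cdot\det(\cosh S_t)\cdot\det Z_0\cdot\det(1+Z_0^{-1}W_t).
\]
The eigenvalues of $1+Z_0^{-1}W_t$ have positive real part for all $t$. Thus $|\theta(t)-2\pi r(\widetilde{T\Phi}_t(z))|\le n\pi/2$, which gives the second claim.
\end{proof}

\begin{cor}[Averaging]\label{cor:average}
Let $\tau>0$ and let $\psi:Y\to\R$ be bounded and measurable. Suppose that $\theta(\tau)\ge\psi(z)$ for every $z\in Y$ and every choice of $L_0$. Then
\[
\frac{\Ru(X)}{\vol(X)}\ge\frac1{2\pi\tau}\int_Y\psi\,d\mu.
\]
\end{cor}

\begin{proof}
By \eqref{eq:tangent}, the hypothesis applies to each pair $(z(j\tau),L_{j\tau})$. Hence $\theta(N\tau)\ge\sum_{j<N}\psi(\Phi_{j\tau}z)$. Now apply Lemma~\ref{lem:angle} and Birkhoff's ergodic theorem.
\end{proof}

\subsection{Arcs With Small Angle}
While the angle is small, the Lagrangian is the graph of an increasing symmetric matrix.

\begin{lemma}[Graph]\label{lem:chart}
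Suppose that $\theta(\tau)\le\pi/4$, and choose unitary coordinates with $L_0=\R^n$. Then for $0\le t\le\tau$,
\[
L_t=\{q+iP_tq:\ q\in\R^n\},\qquad P_t=P_t^T,\quad P_0=0,\quad \dot P_t\ge0,\quad \|P_t\|\le\tfrac4\pi\,\theta(t).
\]
\end{lemma}

\begin{proof}
Consider the maximal interval starting at $0$ on which $L_t$ is a graph. If $w=q+iPq$ solves the linearized equation, then
\[
q\cdot\dot Pq=\omega(w,\dot w)=\langle\nabla^2H\,w,w\rangle\ge0.
\]
So $\dot P\ge0$ and $P\ge0$. Since $Z_t$ is the product of $1+iP_t$ and a real matrix, we have $\theta(t)=\tr\arctan P_t$. Therefore $\|P_t\|\le\tan\theta(t)\le\frac4\pi\theta(t)\le1$. This bound shows that the interval contains $[0,\tau]$.
\end{proof}

\begin{cor}[Return]\label{cor:return}
Suppose that $0<t_1<t_2\le\tau$ satisfy $\dot z(t_2)=\dot z(0)$ and $\omega(\dot z(0),\dot z(t_1))\ne0$. Then $\theta(\tau)>\pi/4$.
\end{cor}

\begin{proof}
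Otherwise Lemma~\ref{lem:chart} applies. The vector $q=\dot z(0)\in\R^n$ lies in $L_{t_2}$, so $P_{t_2}q=0$. Since $0\le P_{t_1}\le P_{t_2}$, also $P_{t_1}q=0$. Thus $\dot z(0)$ and $\dot z(t_1)$ both lie in the Lagrangian $L_{t_1}$, which is a contradiction.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section, we bound the Ruelle invariant by curvature, the curvature by surface area, and the surface area by the systole.

\subsection{Curvature Estimate}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
On $TY$ we have $\nabla^2H=|\nabla H|\cdot\II$. By \eqref{eq:tangent}, $L_t$ contains $J\nu$ and is contained in $TY$. Since $\II\ge0$, Lemma~\ref{lem:angle} gives
\[
|\nabla H|\cdot\II(J\nu,J\nu)\le\dot\theta\le|\nabla H|\cdot\cH .
\]
Take time averages and integrate against $\mu$, using Birkhoff's theorem. The result follows because $\vol(X)\,|\nabla H|\,d\mu=dA/n$ by \eqref{eq:cone}.
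\end{proof}

Define the normalized minimal area
\[
\alpha(X):=\inf_{\Psi\in\Sp(2n)}\frac{\area(\partial(\Psi X))}{2n\vol(X)}.
\]

\begin{cor}\label{cor:area}
Every convex domain satisfies $\cR(X)\le\frac{2n-1}{\pi}\cdot c(X)\,\alpha(X)^2$.
\end{cor}

\begin{proof}
Minkowski's quadratic inequality \cite[\S7.2]{s} states that
\[
2n\vol(X)\int_Y\cH\,dA\le(2n-1)\area(Y)^2.
\]
Combine it with Theorem~\ref{thm:curvature}, apply the result to $\Psi X$, and use $\Ru(\Psi X)=\Ru(X)$.
\end{proof}

\subsection{Systole And Surface Area}
Let $h_X$ be the support function of $X$. For a closed Lipschitz curve $\gamma$ in $\C^n$, set
\[
\operatorname{len}(\gamma)=\int h_X(\dot\gamma)\,dt\qquad\text{and}\qquad\mathcal A(\gamma)=\frac12\int\omega(\gamma,\dot\gamma)\,dt.
\]
Clarke's dual action principle \cite{cl} (see also \cite{ao}) says that
\begin{equation}\label{eq:clarke}
c(X)=\min\Big\{\frac{\operatorname{len}(\gamma)^2}{4\mathcal A(\gamma)}\ :\ \mathcal A(\gamma)>0\Big\}.
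\end{equation}
In particular, $c$ is monotone under inclusion of convex domains.

\begin{lemma}[Quadrilateral]\label{lem:quad}
For Borel sets $E,F\subset Y$, the vectors $p=\int_E\nu\,dA$ and $q=\int_F\nu\,dA$ satisfy
\[
2c(X)\cdot\omega(p,q)\le(2n\vol(X))^2.
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_4$ be the integrals of $\nu$ over $E\setminus F$, $E\cap F$, $F\setminus E$ and $Y\setminus(E\cup F)$. They sum to zero, so they are the consecutive edges of a quadrilateral $\gamma$. Its vertices are $0$, $v_1$, $p$ and $v_1+q$, so $\mathcal A(\gamma)=\frac12\omega(p,q)$. By sublinearity of $h_X$,
\[
\operatorname{len}(\gamma)=\sum_jh_X(v_j)\le\int_Yh_X(\nu)\,dA=2n\vol(X).
\]
Now apply \eqref{eq:clarke}.
\end{proof}

Part (a) of the next result combines a symplectic version of Petty's minimal surface area position \cite{p} with the Gaussian rounding familiar from Grothendieck's inequality (cf.\ \cite{an}). The estimates on $c(X)$ used in (b) and (c) are known, see \cite{go} and \cite{ghr} respectively.

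\begin{prop}[Area Estimate]\label{prop:area}
Let $X\subset\C^n$ be a convex domain. Then $c(X)\,\alpha(X)^2$ is at most
\begin{itemize}
\item[(a)] $2\pi n$ in general,
\item[(b)] $4\sqrt{2n}$ if $X=-X$,
\item[(c)] $\pi$ if $e^{it}X=X$ for all $t$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We have $\area(\partial(\Psi X))=\int_Y|\Psi^{-T}\nu|\,dA$. The normals span $\C^n$, so this is a proper function on $\Sp(2n)$. We may therefore assume that its minimum is attained at the identity. Let
\[
M=\int_Y\nu\otimes\nu\,dA,\qquad\text{so that}\qquad\tr M=\area(Y).
\]
Differentiating along $\Psi=e^{tS}$ gives $\tr(SM)=0$ for every symmetric $S$ that anticommutes with $J$. Hence $M$ commutes with $J$, and
\begin{equation}\label{eq:hs}
\iint_{Y\times Y}\omega(\nu,\nu')^2\,dA\,dA'=\tr(JMJ^TM)=\tr(M^2)\ge\frac{\area(Y)^2}{2n}.
\end{equation}

Let $\xi$ be a standard Gaussian vector in $\C^n$. Apply Lemma~\ref{lem:quad} to $E=\{\langle\nu,\xi\rangle>0\}$ and $F=\{\langle\nu,J\xi\rangle>0\}$. For unit vectors $\nu,\nu'$, the standard Gaussians $\langle\nu,\xi\rangle$ and $\langle\nu',J\xi\rangle$ have correlation $\omega(\nu,\nu')$. So both are positive with probability $\frac14+\frac1{2\pi}\arcsin\omega(\nu,\nu')$. Using $\int_Y\nu\,dA=0$, the inequality $s\arcsin s\ge s^2$ and \eqref{eq:hs}, we find
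\[
\E\,\omega(p,q)=\frac1{2\pi}\iint\omega(\nu,\nu')\arcsin\omega(\nu,\nu')\,dA\,dA'\ge\frac{\area(Y)^2}{4\pi n}.
\]
Lemma~\ref{lem:quad} now yields $c(X)\area(Y)^2\le2\pi n\,(2n\vol(X))^2$.

For the other two parts, let $u=\frac12\nabla H$ on $Y$. Then $h_X(u)=1$, and \eqref{eq:cone} gives $\alpha(X)\le\int_Y|u|\,d\mu$.

(b) Replacing $X$ by $\Psi X$ replaces $u$ by $\Psi^{-T}u$. By Williamson's normal form, we may thus assume that $M'=\int u\otimes u\,d\mu$ commutes with $J$. For any two values $u,u'$, the parallelogram with edges $u,u',-u,-u'$ has length $4$ and action $\omega(u,u')$. Hence $|\omega(u,u')|\le4/c(X)$ by \eqref{eq:clarke}. As in \eqref{eq:hs},
\[
\alpha(X)^2\le\tr M'\le\Big(2n\iint\omega(u,u')^2\,d\mu\,d\mu'\Big)^{1/2}\le\frac{4\sqrt{2n}}{c(X)}.
\]

(c) The circle with velocity $e^{it}u$, for $0\le t\le2\pi$, has length $2\pi$ and action $\pi|u|^2$. So $|u|^2\le\pi/c(X)$ everywhere on $Y$.
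\end{proof}

Corollary~\ref{cor:area} and Proposition~\ref{prop:area} prove the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:symmetric}.

\section{Lower Bounds}\label{sec:lower}

In this section, we estimate the symplectic area enclosed by an arc of a trajectory from above (\S\ref{subsec:arcs}) and from below (\S\ref{subsec:chords}). After a bound on displacements (\S\ref{subsec:displacement}), we compare the two estimates (\S\ref{subsec:proof}).

\subsection{Area Of An Arc}\label{subsec:arcs}
For a trajectory on $Y$ and $s\le s'$, define
\[
\cB(s,s'):=\int_s^{s'}\omega\big(z(t)-z(s),\dot z(t)\big)\,dt=\int_s^{s'}\big\langle\nabla H(z(t)),z(t)-z(s)\big\rangle\,dt .
\]
This is twice the action of the arc closed up by its chord. The integral is unchanged if $z(s)$ is replaced by $z(s')$, because $\int_s^{s'}\omega(z(s')-z(s),\dot z)\,dt=0$. By \eqref{eq:support},
\begin{equation}\label{eq:positive}
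\langle\nabla H(z(t)),z(t)-w\rangle\ge0\qquad\text{for all }w\in X.
\end{equation}
So $\cB(s,s')$ is nonnegative, and does not decrease when $[s,s']$ is enlarged at either end. For $t_0\in[0,\tau]$, it follows that
\begin{equation}\label{eq:basepoint}
\int_0^\tau\big\langle\nabla H(z(t)),z(t)-z(t_0)\big\rangle\,dt=\cB(0,t_0)+\cB(t_0,\tau)\le2\cB(0,\tau).
\end{equation}

\begin{lemma}[Area And Angle]\label{lem:areaangle}
If $\theta(\tau)\le\pi/4$, then
\[
\cB(0,\tau)\le\frac{\theta(\tau)}\pi\cdot|z(\tau)-z(0)|^2.
\]
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{lem:chart}, write $z(t)-z(0)=q_t+ip_t$. Since $\dot z\in L_t$, we have $\dot p=P\dot q$. Integration by parts gives
\[
p_\tau=P_\tau q_\tau-\int_0^\tau\dot Pq\,dt\qquad\text{and}\qquad2\int_0^\tau q\cdot\dot p\,dt=q_\tau\cdot P_\tau q_\tau-\int_0^\tau q\cdot\dot Pq\,dt.
\]
Therefore
\[
\cB(0,\tau)=\int_0^\tau(q\cdot\dot p-p\cdot\dot q)\,dt=2\int_0^\tau q\cdot\dot p\,dt-q_\tau\cdot p_\tau=\int_0^\tau q_t\cdot\dot P_t(q_\tau-q_t)\,dt.
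\]
Since $\dot P_t\ge0$, completing the square bounds the last integrand by $\frac14q_\tau\cdot\dot P_tq_\tau$. Hence $\cB(0,\tau)\le\frac14\|P_\tau\|\,|q_\tau|^2$, and Lemma~\ref{lem:chart} finishes the proof.
\end{proof}

\subsection{Chords}\label{subsec:chords}
We now put $X$ in a convenient position. Let $\Sigma$ be the covariance matrix of the uniform probability measure on $X$. After a translation, a linear symplectomorphism (Williamson's normal form) and a dilation, we may assume that $X$ has barycenter $0$ and that
\[
\Sigma(z_1,\dots,z_n)=(\sigma_1^2z_1,\dots,\sigma_n^2z_n)\qquad\text{with}\qquad1=\sigma_1\le\dots\le\sigma_n.
\]
These operations preserve $\cR(X)$. The body $K=\Sigma^{-1/2}X$ is \emph{isotropic}, meaning that it has barycenter $0$ and identity covariance. By a theorem of Kannan, Lov\'asz and Simonovits \cite{kls}, the unit ball $\mathbb B$ satisfies
\begin{equation}\label{eq:kls}
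\mathbb B\subset K\subset(2n+1)\,\mathbb B.
\end{equation}
In particular $\mathbb B\subset X$, so by \eqref{eq:clarke} and \eqref{eq:support},
\begin{equation}\label{eq:normalized}
c(X)\ge\pi\qquad\text{and}\qquad|\nabla H|\le2\ \text{ on }Y.
\end{equation}

Write $z_1=x+iy$ and let $e$ be the unit vector in the $y$-direction. Along the flow, $\dot x=-\partial_yH$. Set $a=\sqrt{10}$ and define two functions on $Y$ by
\[
\ell(z):=\max\{s\in[0,a]:\ z+se\in X\}\qquad\text{and}\qquad f:=\ell\cdot\mathbf 1_{\{|x|\le a\}}\cdot\dot x_+ .
\]
Here $\dot x_\pm=\max(\pm\dot x,0)$. By \eqref{eq:normalized}, we have $0\le f\le2a<7$.

\begin{lemma}[Mean Value]\label{lem:mean}
We have $\int_Yf\,d\mu\ge\frac1{2n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone},
\[
\int_Yf\,d\mu=\frac1{n\vol(X)}\int_{\{\langle\nu,e\rangle<0\}}\ell\cdot\mathbf 1_{\{|x|\le a\}}\cdot|\langle\nu,e\rangle|\,dA .
\]
The domain of integration consists of the lower endpoints of the chords parallel to $e$ that meet the interior of $X$. Projection to $e^\perp$ has Jacobian $|\langle\nu,e\rangle|$. At such an endpoint, $\ell$ is the minimum of $a$ and the length of the chord. This is at least the length of the part of the chord where $|y|\le a/2$. By Fubini's theorem, the integral on the right is at least the volume of
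\[
X\cap\{|x|\le a,\ |y|\le a/2\}.
\]
Both $x$ and $y$ have mean $0$ and variance $1$ on $X$. By Chebyshev's inequality, this volume is at least $(1-\frac1{10}-\frac4{10})\vol(X)$.
\end{proof}

\begin{lemma}[Area And Chords]\label{lem:areachord}
For every trajectory and every $\tau>0$,
\[
\int_0^\tau f(z(t))\,dt\le2\cB(0,\tau)+20.
\]
\end{lemma}

\begin{proof}
Fix $t_0\in[0,\tau]$. Apply \eqref{eq:positive} with $w=z(t_0)$ and with $w=z(t_0)+\ell(z(t_0))e$. This gives
\[
\big\langle\nabla H(z(t)),z(t)-z(t_0)\big\rangle\ge\ell(z(t_0))\cdot\dot x_-(t).
\]
Let $\ell^*\le a$ be the supremum of $\ell$ over the arc. Integrating and using \eqref{eq:basepoint}, we obtain
\[
\ell^*\int_0^\tau\dot x_-\,dt\le2\cB(0,\tau).
\]
On the other hand, $\int_0^\tau\mathbf 1_{\{|x|\le a\}}\,\dot x\,dt\le2a$ by a change of variables. Hence
\[
\int_0^\tau f\,dt\le\ell^*\int_0^\tau\mathbf 1_{\{|x|\le a\}}\,\dot x_+\,dt\le\ell^*\Big(\int_0^\tau\dot x_-\,dt+2a\Big)\le2\cB(0,\tau)+2a^2.\qedhere
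\]
\end{proof}

\subsection{Displacement}\label{subsec:displacement}
Consider the norm $N(w):=\max\{g(Jw),g(-Jw)\}$ on $\C^n$.

\begin{lemma}[Displacement]\label{lem:displacement}
Every trajectory satisfies
\[
|z(\tau)-z(0)|^2\le2\tau\big(N(z(0))+N(z(\tau))\big).
\]
\end{lemma}

\begin{proof}
Let $w=z(\tau)-z(0)=\int_0^\tau J\nabla H\,dt$. By \eqref{eq:support},
\[
|w|^2=\int_0^\tau\langle\nabla H,-Jw\rangle\,dt\le2\tau N(w).
\]
Now use the triangle inequality for $N$.
\end{proof}

To bound $N$ on most of $Y$, we quote two facts. A \emph{gauge} is a nonnegative, convex function that is positively homogeneous of degree one.

\begin{thm}\label{thm:isotropic}
There is a universal constant $C$ with the following properties. Let $\zeta$ be uniformly distributed in an isotropic convex body in $\R^d$, $d\ge2$, and let $\xi$ be a standard Gaussian vector in $\R^d$.
\begin{itemize}
\item[(a)] (Eldan--Lehec \cite{el}, Bizeul--Klartag \cite[Thm.~1.5 and Cor.~1.6]{bk}) For every gauge $\varphi$,
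\[
\frac{\E\varphi(\xi)}{C\log d}\le\E\varphi(\zeta)\le C\log d\cdot\E\varphi(\xi).
\]
\item[(b)] (Klartag \cite{k}, with Gromov--Milman \cite{gm}) For every $1$-Lipschitz function $\varphi$ and $t\ge0$,
\[
\mathbb P\big(\varphi(\zeta)>\E\varphi(\zeta)+t\big)\le C\exp\big(-t/(C\sqrt{\log d})\big).
\]
\end{itemize}
\end{thm}

\begin{lemma}[Tail Bound]\label{lem:tail}
There is a universal constant $C'$ such that
\begin{equation}\label{eq:tail}
\mu(N>\Lambda)\le\frac1{112\,n}
\end{equation}
holds both for $\Lambda=2n+1$ and for $\Lambda=C'\log^2n$.
\end{lemma}

\begin{proof}
Let $g_K$ be the gauge of $K$. Since $\Sigma$ commutes with $J$, the inclusions \eqref{eq:kls} give
\[
N(\Sigma^{1/2}\zeta)=\max_\pm g_K(\pm J\zeta)\le|\zeta|.
\]
In particular $N\le2n+1$ on $X$, which proves the first case.

Now let $\zeta$ be uniform in $K$. The vectors $\pm J\zeta$ are uniform in the isotropic bodies $\pm JK$. Applying Theorem~\ref{thm:isotropic}(a) twice, we get
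\[
\E g_K(\pm J\zeta)\le C\log(2n)\cdot\E g_K(\xi)\le C^2\log^2(2n)\cdot\E g_K(\zeta)\le C^2\log^2(2n).
\]
So the $1$-Lipschitz function $\zeta\mapsto N(\Sigma^{1/2}\zeta)$ has mean at most $2C^2\log^2(2n)$. By Theorem~\ref{thm:isotropic}(b), for a large universal $C'$, a uniform point $w\in X$ satisfies
\[
\mathbb P\big(N(w)>\tfrac12C'\log^2n\big)\le\frac1{224\,n}.
\]
Finally, $w=sz$ where $z$ has law $\mu$ and $s\in[0,1]$ is independent of $z$, with $\mathbb P(s\ge\frac12)=1-2^{-2n}\ge\frac12$. Thus $\mu(N>\Lambda)\le2\,\mathbb P(N(w)>\Lambda/2)$, which proves the second case.
\end{proof}

\subsection{Proof Of The Lower Bounds}\label{subsec:proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Normalize $X$ as in \S\ref{subsec:chords}, and let $\Lambda\ge4$ satisfy \eqref{eq:tail}. Set $\tau=80n$ and
\[
b(z):=\frac12\Big(\int_0^\tau f(\Phi_tz)\,dt-20\Big)_+ .
\]
Lemma~\ref{lem:areachord}, the bound $f<7$, and Lemma~\ref{lem:mean} with the invariance of $\mu$ give respectively
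\[
b(z)\le\cB(0,\tau),\qquad b\le\tfrac72\tau=280n,\qquad\int_Yb\,d\mu\ge\tfrac12(40-20)=10.
\]
Let $G$ be the set of $z\in Y$ with $N(z)\le\Lambda$ and $N(\Phi_\tau z)\le\Lambda$. Its complement has measure at most $1/(56n)$. Therefore
\[
\int_Gb\,d\mu\ge10-\frac{280n}{56n}=5.
\]

We claim that for every $z\in Y$ and every choice of $L_0$,
\[
\theta(\tau)\ge\psi(z):=\frac{\pi\,b(z)}{4\tau\Lambda}\cdot\mathbf 1_G(z).
\]
This is clear if $z\notin G$, since $\theta\ge0$. It is also clear if $\theta(\tau)>\pi/4$, since $b\le\tau\Lambda$. In the remaining case, Lemmas~\ref{lem:areaangle} and~\ref{lem:displacement} give
\[
b(z)\le\cB(0,\tau)\le\frac{\theta(\tau)}{\pi}\cdot4\tau\Lambda,
\]
which proves the claim.

By Corollary~\ref{cor:average} and \eqref{eq:normalized}, we conclude that
\[
\cR(X)\ge\pi\cdot\frac1{2\pi\tau}\cdot\frac{5\pi}{4\tau\Lambda}=\frac{\pi}{10240\,n^2\Lambda}.
\]
By Lemma~\ref{lem:tail}, we may take $\Lambda=2n+1\le\frac52n$, which gives $\cR(X)\ge10^{-4}n^{-3}$. We may also take $\Lambda=\max\{4,C'\log^2n\}$, which gives the other bound.
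\end{proof}

\section{Examples}\label{sec:examples}

This last section measures how far the constants can be improved. We first compute with toric domains and then turn to rounded simplices.

\subsection{Toric Domains}
Let $X_\Omega$ be a star-shaped toric domain with moment region $\Omega\subset[0,\infty)^n$. Its Hamiltonian is $H=f_\Omega(\pi|z_1|^2,\dots,\pi|z_n|^2)$, where $f_\Omega$ is homogeneous of degree one. By \cite[Prop.~5.6]{ce2}, we have $\Ru(X_\Omega)=\sum_j\int_\Omega\partial_jf_\Omega$.

Let $\Omega_j=\Omega\cap\{x_j=0\}$. The divergence theorem for $f_\Omega-1$ gives $\int_\Omega\partial_jf_\Omega=\int_{\Omega_j}(1-f_\Omega)$. By homogeneity, the mean of $f_\Omega$ over $\Omega_j$ is $(n-1)/n$. Hence
\begin{equation}\label{eq:toric}
\Ru(X_\Omega)=\frac1n\sum_j\vol_{n-1}(\Omega_j)\qquad\text{while}\qquad\vol(X_\Omega)=\vol_n(\Omega).
\end{equation}

\begin{example}[Polydisks]\label{ex:polydisk}
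Let $a_1=1$ and $a_2=\dots=a_n=A$. For a positive integer $p$, the domain $\{\sum_j(\pi|z_j|^2/a_j)^p\le1\}$ is convex and has a closed orbit of period $1$. By \eqref{eq:toric}, $\Ru/\vol$ tends to $\frac1n\sum_ja_j^{-1}$ as $p\to\infty$. Letting $A\to\infty$ shows that $\inf\cR\le1/n$ over convex domains. For $n=2$ this example appears in \cite{dgz}.
\end{example}

\begin{lemma}\label{lem:lp}
The domains $X_{k,\epsilon}$ satisfy
\[
\liminf_{\epsilon\to0}\cR(X_{k,\epsilon})\ge n^{1-k}\binom{nk}k.
\]
\end{lemma}

\begin{proof}
The region $\{\sum_jx_j^{1/k}\le1\}\subset[0,\infty)^d$ has volume $(k!)^d/(dk)!$. By \eqref{eq:toric}, $\Ru/\vol$ tends to $\binom{nk}k$ as $\epsilon\to0$.

Consider a closed Reeb orbit of period $T$ with moment coordinates $x$. The flow multiplies $z_j$ by $\exp(2\pi it\,\partial_jf_\Omega(x))$, and $\partial_jf_\Omega>0$. So $T\,\partial_jf_\Omega(x)$ is a positive integer whenever $x_j>0$. Euler's identity and Jensen's inequality now give
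\[
T=T\sum_jx_j\,\partial_jf_\Omega(x)\ge\sum_jx_j\ge n^{1-k}-n\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:symmetric}(b)]
The domain $X_{2,\epsilon}$ is convex and circle-invariant, and $n^{-1}\binom{2n}2=2n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
All partial derivatives of $f_\Omega$ are positive, so $X_{k,\epsilon}$ is dynamically convex by \cite[Prop.~5.8]{ce2}. Moreover,
\[
n^{1-k}\binom{nk}k=n\prod_{j=0}^{k-1}\frac{k-j/n}{k-j}\ge n\cdot2^{-k}\binom{2k}k\ge\frac{n\cdot2^k}{2\sqrt k}\ge4n^2.
\]
For small $\epsilon$, Lemma~\ref{lem:lp} shows that the upper bound in Theorem~\ref{thm:main} is violated.
\end{proof}

\subsection{Rounded Simplices}
Leipold and Vallentin \cite{lv}, using a formula of Haim-Kislev \cite{hk}, related the capacity of simplices to orderings of tournaments. We use the Paley tournament. It has many cyclic triangles, which force rotation, and no ordering agrees with much more than half of its edges, which forces a large systole.

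\begin{construction}
Let $m=2n+1\ge19$ be a prime congruent to $3$ modulo $4$. Let $W$ be the $m\times m$ matrix of Legendre symbols $W_{ij}=\big(\frac{j-i}m\big)$, and let $\mathbf 1=(1,\dots,1)^T$. The standard identities are
\[
W^T=-W,\qquad W\mathbf 1=0,\qquad W^2=\mathbf 1\mathbf 1^T-m\cdot\mathrm{Id}.
\]
So $\|W\|=\sqrt m$, and $W$ defines a symplectic form on $\R^m/\R\mathbf 1$. Identifying this space with $(\C^n,\omega)$, we obtain vectors $u_1,\dots,u_m$ with $\omega(u_i,u_j)=W_{ij}$. Their only linear relation is $\sum_iu_i=0$.

The functions $s_i(z)=1-\langle u_i,z\rangle$ identify $\C^n$ with the hyperplane $\{\sum_is_i=m\}$ in $\R^m$. Let $\Delta$ be the simplex on which all $s_i\ge0$. Set $\epsilon=1/(10m)$. Choose a smooth convex function $\beta:\R\to[0,\infty)$ with $\beta(0)=1$, $\beta'<0$ on $(-\infty,\epsilon)$ and $\beta=0$ on $[\epsilon,\infty)$. Define the convex domain
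\[
X:=\Big\{z\ :\ \sum_i\beta(s_i(z))\le1\Big\}\subset\Delta.
\]
\end{construction}

On $Y=\partial X$ we have $\nabla H=2\sum_ip_iu_i$, where $p_i\ge0$ is proportional to $|\beta'(s_i)|$ and so vanishes when $s_i\ge\epsilon$. By \eqref{eq:support}, $\sum_ip_i(1-s_i)=1$. Along the Reeb flow, we therefore have
\begin{equation}\label{eq:simplexflow}
1\le\sum_ip_i\le2,\qquad\dot z=2\sum_ip_i\,Ju_i,\qquad\dot s_j=-2\sum_ip_iW_{ij},\qquad|\dot s_j|\le4.
\end{equation}

The proof of the next lemma adapts the dyadic estimate for Paley tournaments in \cite[\S9.1]{as}.

\begin{lemma}[Large Systole]\label{lem:systole}
We have $c(X)\ge\frac{\sqrt m}{4(D+1)}$, where $D=\lceil\log_2\sqrt m\,\rceil$.
\end{lemma}

\begin{proof}
Consider a closed orbit of period $T$. Its action is $T$, so
\[
T=\frac12\iint_{0<t<t'<T}\omega(\dot z(t),\dot z(t'))\,dt\,dt'=2\iint_{0<t<t'<T}p(t)^TWp(t')\,dt\,dt'.
\]
Since the orbit closes up, the numbers $\int_0^Tp_i\,dt$ are all equal, and hence at most $2T/m$. For an interval $I\subset[0,T]$, the vector $p_I=\int_Ip\,dt$ thus satisfies
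\[
|p_I|^2\le\|p_I\|_1\,\|p_I\|_\infty\le\frac{4|I|T}m.
\]
Cut the triangle $\{t<t'\}$ dyadically. For each $l=1,\dots,D$ there are $2^{l-1}$ squares $I\times I'$ of side $2^{-l}T$, and $2^D$ small triangles remain along the diagonal.

A square contributes at most $\sqrt m\,|p_I|\,|p_{I'}|$ to the last integral, so each level contributes at most $2T^2/\sqrt m$. The small triangles have total area $2^{-D-1}T^2$ and the integrand is at most $4$. They also contribute at most $2T^2/\sqrt m$. Hence $T\le4(D+1)T^2/\sqrt m$.
\end{proof}

\begin{lemma}[Fast Rotation]\label{lem:rotation}
There is a universal constant $\kappa_0>0$ such that $\Ru(X)\ge\kappa_0\,m\vol(X)$.
\end{lemma}

\begin{proof}
Call an ordered triple $(i,j,k)$ \emph{cyclic} if $W_{ij}=W_{jk}=W_{ki}=1$. If $W_{ij}=1$, the identities for $W$ show that the number of $k$ completing a cyclic triple is
\[
\frac14\sum_{k\ne i,j}(1+W_{jk})(1+W_{ki})=\frac{m+1}4.
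\]
So there are $m(m^2-1)/8$ cyclic triples. To each one we associate the set
\[
E_{ijk}:=\Big\{s_i=0,\quad s_j,s_k\in\Big[\frac1{4m},\frac1{2m}\Big],\quad s_l\ge\frac{13}m\ \text{ for }l\ne i,j,k\Big\}.
\]
These sets are pairwise disjoint and lie in the flat parts of $Y$, which are contained in $\partial\Delta$.

\vspace{3pt}
\noindent{\bf Measure.} Each facet of $\Delta$ has cone measure $1/m$, and the coordinates $(s_l)_{l\ne i}$ are uniformly distributed on the facet $\{s_i=0\}$. Since $\vol(X)\le\vol(\Delta)$, we get
\[
\mu(E_{ijk})\ge\frac1m\iint\frac{(m-2)(m-3)}{m^2}\Big(1-\frac{s_j+s_k+13(m-3)/m}{m}\Big)^{m-4}ds_j\,ds_k,
\]
where the integral is over a square of area $1/(16m^2)$. The term in large parentheses is at least $1-13/m$. As $m\ge19$, the integrand is bounded below by a universal positive constant. So the union $E$ of all the sets $E_{ijk}$ satisfies $\mu(E)\ge\kappa_1$ for a universal $\kappa_1>0$.

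\vspace{3pt}
\noindent{\bf Dynamics.} Let $\tau=3/m$ and consider a trajectory starting in $E_{ijk}$. By \eqref{eq:simplexflow}, the coordinates $s_l$ with $l\ne i,j,k$ stay above $\epsilon$ on $[0,\tau]$. During this time,
\[
\dot s_i=2(p_j-p_k),\qquad\dot s_j=2(p_k-p_i),\qquad\dot s_k=2(p_i-p_j).
\]
The sum $\varsigma=s_i+s_j+s_k$ is thus constant, and $3\epsilon<\varsigma\le1/m$. The point $(s_i,s_j,s_k)$ moves on the closed convex curve
\[
\beta(s_i)+\beta(s_j)+\beta(s_k)=1,\qquad s_i+s_j+s_k=\varsigma,
\]
which is a triangle with rounded corners.

This curve is covered by the three arcs on which $s_i$, $s_j$ or $s_k$ is at least $\epsilon$. On the arc $\{s_k\ge\epsilon\}$, we have $p_k=0$ and so $\frac d{dt}(s_i-s_j)=2(p_i+p_j)\ge2$. Since $|s_i-s_j|\le\varsigma$, this arc is traversed in time at most $\varsigma$. The same holds for the other two arcs. Hence the point makes a full circuit in time at most $3\varsigma\le\tau$.

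During this circuit, $\dot z$ starts at $2Ju_i$, takes the value $2Ju_j$ and returns to $2Ju_i$. Since $\omega(Ju_i,Ju_j)=1$, Corollary~\ref{cor:return} gives $\theta(\tau)>\pi/4$. Corollary~\ref{cor:average}, with $\psi=\frac\pi4\mathbf 1_E$, now yields $\Ru(X)/\vol(X)\ge\kappa_1m/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superlinear}]
Multiply the bounds in Lemmas~\ref{lem:systole} and~\ref{lem:rotation}, and recall that $m=2n+1$.
\end{proof}

\end{document}
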